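\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\wt{\widetilde}\def\wh{\widehat}\def\ov{\overline}
\def\up{\upharpoonright}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cT{\mathcal T}
\def\gH{\mathfrak H}\def\gK{\mathfrak K}\def\gM{\mathfrak M}\def\gN{\mathfrak N}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bH{\mathbb H}
\def\l{\lambda}\def\b{\beta}\def\g{\gamma}\def\f{\varphi}
\def\G{\Gamma}\def\D{\Delta}\def\Si{\Sigma}\def\L{\Lambda}
\def\Tma{T_{\max}}\def\Tmi{T_{\min}}\def\Tt{\wt T^\tau}
\def\ac{\mathrm{ac}}\def\Ss{S_{\mathrm s}}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
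\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral multiplicity of symmetric systems]
{On the spectral multiplicity of first-order symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a symmetric system $Jy'-B(t)y=\D(t)f(t)$ of size $n$ on an
interval with a regular endpoint. Albeverio, Malamud and Mogilevskii bounded
the spectral multiplicity of a boundary problem for such a system by the size
of its spectral function. We obtain a smaller bound for the absolutely
continuous spectrum, and an exact formula for the dependence of its
multiplicity on the boundary conditions. The system need not be definite, and
its deficiency indices are arbitrary. If both indices equal $d$, then the
absolutely continuous spectrum of every self-adjoint realization has
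multiplicity at most $n-d$. Next we show that for $d<n$ no other restrictions
exist: every self-adjoint operator in an infinite dimensional separable space
which obeys the old bound and the new one arises from a boundary problem with
the prescribed indices. In particular, the bound $n-d$ fails for the singular
continuous spectrum. The bounds are shown to be sharp for unequal indices as
well.
\end{abstract}
\maketitle

\section{Introduction}
Fix finite dimensional Hilbert spaces $H$, $\wh H$ and put
\[
H_0=H\oplus\wh H,\quad \bH=H_0\oplus H,\quad \nu_+=\dim H,\quad
\nu_-=\dim H_0,\quad n=\nu_++\nu_-.
\]
This paper deals with the system
\begin{equation}\label{1.1}
Jy'-B(t)y=\D(t)f(t),\quad t\in\cI=[a,b\rangle,\qquad
J=\begin{pmatrix}0&0&-I_H\\0&iI_{\wh H}&0\\I_H&0&0\end{pmatrix},
\end{equation}
whose coefficients $B=B^*$ and $\D\ge0$ are integrable on compact
subintervals of $\cI$. Let $k$ be the dimension of the space of solutions of
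$Jy'=By$ with $\D y=0$ a.e. The system is \emph{definite} if $k=0$. We write
$\Tmi$ and $\Tma$ for its minimal and maximal relations in $\gH=L^2_\D(\cI)$,
and $n_\pm$ for the deficiency indices of $\Tmi$.

Our starting point is the paper \cite{AMM} by Albeverio, Malamud and
Mogilevskii, which treats definite systems with $n_-\le n_+$. By means of
boundary mappings at $a$ and $b$ (see Section \ref{s2.2}) they introduce the
symmetric relation
\begin{equation}\label{1.2}
T=\{\{y,f\}\in\Tma:\ \G_{1a}y=0,\ \wh\G_ay=\wh\G_by,\ \G_{0b}y=\G_{1b}y=0\}.
\end{equation}
Its minimal exit space self-adjoint extensions $\Tt$ are parametrized by a
Nevanlinna boundary parameter $\tau$, and each $\tau$ has a spectral function
$\Si_\tau$ of size $\nu_-$. According to \cite[Theorem 1.1]{AMM}, if the
Fourier transform is isometric, then $\Tt$ is unitarily equivalent to the
multiplication operator in $L^2(\Si_\tau)$. Its spectral multiplicity is
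therefore at most $\nu_-=\dim H+\dim\wh H$.

Mogilevskii extended this to $n_+<n_-$ in \cite{Mog13}, where the singular
multiplicity is also bounded by $\dim H$ for a special class of parameters. In
\cite{Mog14,Mog16} he described all spectral and pseudospectral functions and
proved that the size $\nu_-$ cannot be reduced. For ordinary differential
operators, estimates of the multiplicity and criteria for the absence of
continuous spectrum in terms of solutions of the equation can be found in
\cite{Sht,Fil,Wei,Mog11}. Lesch and Malamud \cite{LM00} constructed Dirac type
systems with prescribed spectral type and multiplicity; the deficiency indices
of such systems are minimal.

The size of $\Si_\tau$ may well exceed the multiplicity. This leaves two
problems:

$\bullet$ to find the optimal bounds for the multiplicity of each spectral
component in terms of the deficiency indices and the boundary conditions;

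$\bullet$ to describe the self-adjoint operators which arise from boundary
problems with given indices.

For a self-adjoint relation $S$ let $\mult S$ be the spectral multiplicity of
its operator part, and let $N^\ac_S(s)$ be the multiplicity function of its
absolutely continuous part. Relations involving $N^\ac_S(s)$ are understood for
Lebesgue a.e. $s\in\bR$.

Let $\wt T$ be a minimal exit space self-adjoint extension of $\Tmi$. Its
$\l$-depending boundary conditions are encoded in the relations
$\Tmi\subset T_\l\subset\Tma$ defined by
\[
P_\gH(\wt T-\l)^{-1}\up\gH=(T_\l-\l)^{-1},\qquad \l\in\bC_+.
\]
For a.e. $s\in\bR$ the subspace $T_{s+i\varepsilon}/\Tmi$ of the finite
dimensional space $\Tma/\Tmi$ has a limit as $\varepsilon\downarrow0$, and the
form $\im(f,y)$ is nonpositive on this limit. Denote by $\ell_{\wt T}(s)$ the
dimension of the null space of this form. It counts the boundary conditions
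which are self-adjoint at the point $s$.

\begin{theorem}\label{th1}
For every system \eqref{1.1} there is a function $N(\cdot)$ with
\[
\max(n_+,n_-)\le N(s)\le n-k
\]
such that every minimal exit space self-adjoint extension $\wt T$ of $\Tmi$
satisfies
\[
N^\ac_{\wt T}(s)=N(s)-\ell_{\wt T}(s).
\]
In particular, if $n_+=n_-=d$, then $N^\ac_{\wt T}(s)\le n-k-d$ for every
self-adjoint extension $\wt T$ of $\Tmi$ in $\gH$.
\end{theorem}

In the setting of \cite{AMM} put $\ell_\tau=\ell_{\Tt}-\nu_-$. We shall see
that $0\le\ell_\tau\le n_--\nu_-$. If $n_+=n_-$ and the boundary condition at
$b$ reads $\G_{1b}y=\tau(\l)\G_{0b}y$ with a Nevanlinna matrix function $\tau$,
then $\ell_\tau(s)=\dim\ker\im\tau(s+i0)$.

\begin{theorem}\label{th2}
Let the system be definite and let $n_-\le n_+$. For every $\tau$ the operator
part of $\Tt$ is unitarily equivalent to the multiplication operator in
$L^2(\Si_\tau)$, so that $\mult\Tt\le\nu_-$, and
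\[
n_+-n_-\le N^\ac_{\Tt}(s)=\rank\Si_\tau'(s)=N(s)-\nu_--\ell_\tau(s)
\le\dim H-\ell_\tau(s).
\]
If $n_+=n_-=d$ and $\tau$ is self-adjoint, then $\rank\Si'_\tau(s)\le n-d$.
\end{theorem}

Thus for the absolutely continuous spectrum the summand $\dim\wh H$ in the
bound of \cite{AMM} can always be dropped, and each self-adjoint condition at
$b$ lowers the bound by one more. One might expect the same for the singular
continuous spectrum, since it too disappears when $d=n$. The next theorem shows
that this is false for all $d<n$. We say that a self-adjoint operator $S$ is
\emph{realized} by a relation if it is unitarily equivalent to the operator
part of that relation.

\begin{theorem}\label{th3}
Let $\nu_+\le\nu_-\le d<n$ and let $S$ be a self-adjoint operator in an
infinite dimensional separable Hilbert space. In the class of definite systems
with these $\nu_\pm$ and with $n_+=n_-=d$, the operator $S$ is realized

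{\rm(1)} by some $\Tt$ if and only if $\mult S\le\nu_-$ and
$N_S^\ac\le\nu_+$;

{\rm(2)} by some $\Tt$ with self-adjoint $\tau$ if and only if
$\mult S\le\nu_-$ and $N^\ac_S\le n-d$;

{\rm(3)} by some self-adjoint extension of $\Tmi$ in $\gH$ if and only if
$\mult S\le d$ and $N^\ac_S\le n-d$.
\end{theorem}

For instance, let $d=n-1$, so that only one solution fails to be square
integrable. Then the absolutely continuous spectrum of a self-adjoint extension
in $\gH$ is simple, while its singular continuous spectrum can have
multiplicity $n-1$.

\begin{theorem}\label{th4}
Let $\nu_+\le\nu_-\le n_-<n_+\le n$ and let $S$ be a self-adjoint operator in a
separable Hilbert space whose singular subspace is infinite dimensional. Then
$S$ is realized by some $\Tt$ of a definite system with these indices if and
only if $\mult S\le\nu_-$ and $n_+-n_-\le N^\ac_S\le\nu_+$.
\end{theorem}

These two theorems cover all indices allowed in \cite{AMM} except
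$n_+=n_-=n$. In that case $N(s)=n$, and the self-adjoint extensions in $\gH$
have compact resolvents, so that the analogues of (2) and (3) are false. The
systems which we construct have a degenerate weight $\D$. We do not know
whether the bounds for the singular continuous spectrum are attained with
$\D>0$ for all indices, nor whether the assumption on the singular subspace in
Theorem \ref{th4} can be dropped.

Theorem \ref{th1} combines two classical tools: unitary couplings \cite{AA} and
Krein's directing functionals \cite{Kre}. The residual parts of minimal unitary
extensions were used in a related way by Kheifets \cite{Khe} to study
coefficient matrices of interpolation problems. For Theorems \ref{th3} and
\ref{th4} we make $S$ cyclic by a non-self-adjoint perturbation of finite rank
and read off the system from a Liv\v sic triangular model \cite{Bro,GK}. The
first step is an infinite dimensional relative of Heymann's lemma in control
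theory \cite{Hey}; see also \cite{Vas} on the multiplicity of contractions with
finite defects. For $n=2$ the construction reduces to the known passage from a
Jacobi matrix to a canonical system \cite{Kac}.

The paper ends with two examples.

\section{Preliminaries}
\subsection{Notations}
All Hilbert spaces are separable, and inner products are linear in the first
argument. The spectral measure $E(\cdot)$ of a self-adjoint relation is that of
its operator part, extended by zero to the multivalued part. A self-adjoint
extension acting in $\wt\gH\supset\gH$ is \emph{minimal} if no proper reducing
subspace contains $\gH$. A vector function is \emph{total} if its values span a
dense subspace.

Let $\L_\mu$ be the multiplication operator in $L^2(\mu)$. A self-adjoint
operator $S$ is unitarily equivalent to $\bigoplus_j\L_{\mu_j}$ with
$\mu_1\gg\mu_2\gg\dots$. Then $\mult S$ is the number of nonzero $\mu_j$, and
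$N^\ac_S(s)$ is the number of $j$ with $\mu_j'(s)>0$. For the multiplication
operator in $L^2(\Si)$ with a matrix measure $\Si$, the latter number equals
$\rank\Si'(s)$; see \cite{MM}.

\begin{lemma}\label{l2.1}
Let $1\le r\le p$ and let $S$ act in an infinite dimensional space, with
$\mult S\le p$ and $N_S^\ac\le r$. Then
$S\cong S_1\oplus\dots\oplus S_r\oplus\Ss$, where each $S_j$ is a cyclic
operator in an infinite dimensional space and $\Ss$ is singular with
$\mult\Ss\le p-r$.
\end{lemma}
\begin{proof}
Put $\Ss=\bigoplus_{j>r}\L_{\mu_j}$. Since $\dim L^2(\mu_1)=\infty$, there is a
Borel partition $\bR=\Omega_1\cup\dots\cup\Omega_r$ with
$\dim L^2(\mu_1\up\Omega_i)=\infty$ for all $i$. Let $S_j$ be the
multiplication operator for the measure which coincides on $\Omega_i$ with
$\mu_l$, where $1\le l\le r$ and $l\equiv1+j-i\pmod r$.
\end{proof}

\subsection{Symmetric systems}\label{s2.2}
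In order to form direct sums we allow any $J$ with $J^*=J^{-1}=-J$ and put
$\nu_\pm=\dim\ker(iJ\mp I)$. If $\nu_+\le\nu_-$, a unitary change of variables
brings $J$ to the form \eqref{1.1}. We use the following facts from
\cite{KR,LM03} and \cite[Section 3]{AMM}.

Let $\cT_c$ be the set of pairs $\{y,f\}$ which satisfy \eqref{1.1}, are square
integrable with weight $\D$ and vanish near $b$. Then $\Tmi$ is the closure in
$\gH^2$ of $\{\{y,f\}\in\cT_c:y(a)=0\}$, $\Tmi^*=\Tma$, and $n_\pm\le n$. For
$\{y,f\},\{z,g\}\in\Tma$ one has
\begin{equation}\label{2.1}
(f,z)-(y,g)=[y,z]_b-(Jy(a),z(a)),\qquad [y,z]_b=\lim_{t\uparrow b}(Jy(t),z(t)).
\end{equation}
Let the system be definite. Then $y(a)$ is a bounded mapping on $\Tma$. The
closure $T_b$ of $\cT_c$ is the kernel of the form $[\cdot,\cdot]_b$, and
$\Tma/\Tmi$ is identified with $\bH\oplus(\Tma/T_b)$. The form $-i[y,y]_b$ has
$n_+-\nu_+$ positive and $n_--\nu_-$ negative squares.

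Suppose in addition that $n_-\le n_+$. In \eqref{1.2},
$(\G_{0a},\wh\G_a,\G_{1a})^\top y=\wt Uy(a)$, where $\wt U$ is any operator with
$\wt U^*J\wt U=J$. Further, $\G_b=(\G_{0b},\wh\G_b,\G_{1b})^\top$ is any
surjection onto $\wt\cH_b\oplus\wh H\oplus\cH_b$, $\cH_b\subset\wt\cH_b$, such
that
\[
[y,z]_b=(\G_{0b}y,\G_{1b}z)-(\G_{1b}y,\G_{0b}z)+i(P\G_{0b}y,P\G_{0b}z)
+i(\wh\G_by,\wh\G_bz),
\]
with $P$ the projection onto $\wt\cH_b\ominus\cH_b$. By
\cite[Section 4]{AMM}, the relations $\Tt$ are precisely the minimal exit space
self-adjoint extensions of $T$, and $\Tt$ acts in $\gH$ if and only if $\tau$
is self-adjoint.

\subsection{Basic extensions}
For a symmetric extension $A$ of $\Tmi$ in a definite system put
\[
\theta(A)=\{y(a):\{y,f\}\in A\cap T_b\}.
\]
By \eqref{2.1} this subspace is $J$-neutral, so $\dim\theta(A)\le\nu_+$.

\begin{definition}
Let $\nu_+\le\nu_-$. A symmetric extension $T$ of $\Tmi$ is \emph{basic} if
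$\dim\theta(T)=\nu_+$, $\dim T/\Tmi=\nu_-$, and the mapping
$\{y,f\}\mapsto y(a)$ is injective on $T/\Tmi$.
\end{definition}

A direct sum of basic extensions is basic for the direct sum of the systems.

\begin{lemma}\label{l2.3}
Let the system be definite and let $n_-\le n_+$.

{\rm(1)} An extension $T$ is basic if and only if it has the form \eqref{1.2}
for some $\wt U$ and $\G_b$.

{\rm(2)} If $n_\pm=d$ and $\wt T$ is a self-adjoint extension of $\Tmi$ in
$\gH$, then $\dim\theta(\wt T)\ge n-d$. If $\dim\theta(\wt T)=\nu_+$, then
$\wt T$ contains a basic extension.
\end{lemma}
\begin{proof}
(1) The relation \eqref{1.2} is clearly basic. Conversely, let $T$ be basic. By
Witt's theorem we can choose $\wt U$ with
$\wt U\theta(T)=H\oplus\{0\}\oplus\{0\}$. Then \eqref{2.1} gives $\G_{1a}y=0$
on $T$, so $(\G_{0a},\wh\G_a)$ maps $T/\Tmi$ bijectively onto $H_0$. On $T$ we
have $[y,z]_b=i(\wh\G_ay,\wh\G_az)$, and $\wh\G_ay=0$ exactly on $T\cap T_b$.
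Hence $\wh\G_a$ is an isometry from the image of $T$ in $\Tma/T_b$ onto
$\wh H$. By Witt's theorem again, $\G_b$ can be chosen so that
$\G_by=(0,\wh\G_ay,0)^\top$ on $T$. Thus $T$ is contained in \eqref{1.2}, and
both have dimension $\nu_-$ over $\Tmi$.

(2) Let $\Theta=\{y(a):\{y,f\}\in\wt T\}$, so that $\dim\Theta\le d$. By
\eqref{2.1}, a pair $\{z,g\}\in T_b$ lies in $\wt T^*=\wt T$ if and only if
$z(a)\perp J\Theta$. Hence $\dim\theta(\wt T)=n-\dim\Theta$. If this number is
$\nu_+$, take $T$ between $\wt T\cap T_b$ and $\wt T$ such that $y(a)$ maps
$T/\Tmi$ bijectively onto $\Theta$.
\end{proof}

\section{The absolutely continuous spectrum}
\subsection{Exit space extensions}
The definition of $T_\l$ and $\ell$ makes sense for any closed symmetric
relation $A$ with finite deficiency indices $n_\pm$ in place of $\Tmi$.

\begin{proposition}\label{p3.1}
Such a relation $A$ has a minimal exit space self-adjoint extension $\wt A_0$
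with $N^\ac_{\wt A_0}\ge\max(n_+,n_-)$ such that every minimal exit space
self-adjoint extension $\wt A$ satisfies
\[
N^\ac_{\wt A}(s)+\ell_{\wt A}(s)=N^\ac_{\wt A_0}(s),\qquad
\ell_{\wt A}(s)\le\min(n_+,n_-).
\]
\end{proposition}
\begin{proof}
Let $C:u'-iu\mapsto u'+iu$, $\{u,u'\}\in A$, be the Cayley transform of $A$. It
maps $\gH\ominus\gN$ isometrically onto $\gH\ominus\gN_*$, where $\dim\gN=n_-$
and $\dim\gN_*=n_+$. The Cayley transform of $\wt A$ is a unitary operator
$U=C\oplus W$ in $\gH\oplus\gH'$, where
$W=(W_{ij}):\gN\oplus\gH'\to\gN_*\oplus\gH'$ is unitary. Put
\[
\cE(\zeta)=W_{11}+\zeta W_{12}(I-\zeta W_{22})^{-1}W_{21},\qquad
\zeta=\zeta(\l)=\frac{\l-i}{\l+i}.
\]
This is a contractive holomorphic function in the unit disc.

The relation $T_\l$ consists of the projections onto $\gH^2$ of the pairs
$\{u,u'\}\in\wt A$ with $u'-\l u\in\gH$. For $x=u'-iu$ the last condition reads
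$P_{\gH'}x=\zeta P_{\gH'}Ux$. Solving it, we find that $T_\l$ has Cayley
transform $C\oplus\cE(\zeta)$. By Fatou's theorem $T_{s+i\varepsilon}/A$
converges for a.e. $s$. Since $4\im(u',u)=\|u'+iu\|^2-\|u'-iu\|^2$, we obtain
\begin{equation}\label{3.1}
\ell_{\wt A}(s)=\dim\ker\bigl(I-\cE(\zeta(s))^*\cE(\zeta(s))\bigr)
\le\min(n_+,n_-).
\end{equation}

Let $Z$ and $Z_*$ be the right shifts in $\ell^2(\mathbb Z;\gN)$ and
$\ell^2(\mathbb Z;\gN_*)$. Split these spaces as $\gN^-\oplus\gN^+$ and
$\gN_*^-\oplus\gN_*^+$, according to negative and nonnegative indices. We
define two unitary operators. Both act as the right shift on the sequences,
except at the junction.

The operator $U_0$ acts in $\gN_*^-\oplus\gH\oplus\gN^+$. It equals $C$ on
$\gH\ominus\gN$, sends the entry with index $-1$ to $\gN_*\subset\gH$, and
sends $\gN\subset\gH$ to the entry with index $0$. It is the Cayley transform
of a minimal extension $\wt A_0$, which does not depend on $\wt A$. It has
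wandering subspaces of dimensions $n_+$ and $n_-$, so
$N^\ac_{\wt A_0}\ge\max(n_+,n_-)$.

The operator $U_W$ acts in $\gN^-\oplus\gH'\oplus\gN_*^+$. It applies $W$ to
the entry with index $-1$ and the vector in $\gH'$; the result gives the entry
with index $0$ and the new vector in $\gH'$. Let $\gN$ and $\gN_*$ now stand
for the entries with indices $-1$ and $0$. These subspaces are wandering for
$U_W$. Together they generate the whole space, because a reducing subspace
orthogonal to them lies in $\gH'$ and reduces $U$. Moreover,
\[
(U_W^{j+1}h,h_*)=(\cE_jh,h_*),\qquad h\in\gN,\quad h_*\in\gN_*,\quad
j\in\mathbb Z,
\]
where $\cE_j$ are the Taylor coefficients of $\cE$ and $\cE_j=0$ for $j<0$.
Hence the spectral measure of $U_W$ with respect to $U_W\gN$ and $\gN_*$ is
absolutely continuous, with density
\[
\begin{pmatrix}I&\cE(\ov\omega)^*\\ \cE(\ov\omega)&I\end{pmatrix},
\qquad|\omega|=1.
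\]
The Cayley transform sends $s$ to $\omega=\ov{\zeta(s)}$. By \eqref{3.1}, the
multiplicity of $U_W$ at this point is $n_++n_--\ell_{\wt A}(s)$.

The operators $U_0\oplus U_W$ and $U\oplus Z\oplus Z_*$ act in the same space
and differ by an operator of finite rank. By the Birman--Krein theorem
\cite{BK}, their absolutely continuous parts are unitarily equivalent. Thus
\[
N^\ac_{\wt A_0}(s)+n_++n_--\ell_{\wt A}(s)=N^\ac_{\wt A}(s)+n_++n_-.\qedhere
\]
\end{proof}

\subsection{Directing mappings}
We need a bound which holds for all exit space extensions, with no assumption
on the Fourier transform. Let $Y(\cdot,s)$ be the fundamental solution of
$Jy'-By=s\D y$ with $Y(a,s)=I$. For $s\in\bR$ and $f\in\gH$ vanishing near $b$,
let $y_f(\cdot,s)$ be the solution of $Jy'-By=s\D y+\D f$ which vanishes near
$b$. Then
\[
y_f(a,s)=J\int_\cI Y^*(t,s)\D(t)f(t)\,dt.
\]
A vector $h$ is orthogonal to all these integrals if and only if
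$\D Y(\cdot,s)h=0$ a.e. This condition does not depend on $s$. Hence the values
$y_f(a,s)$ fill a subspace $\mathcal R$ of dimension $n-k$ which is independent
of $s$.

\begin{lemma}\label{l3.2}
Let $\theta\subset\mathcal R$ be a subspace. Let $\wt T$ be a minimal exit
space self-adjoint extension of $\Tmi$ containing all pairs from $\cT_c$ with
$y(a)\in\theta$. Then $\mult\wt T\le n-k-\dim\theta$.
\end{lemma}
\begin{proof}
Put $r=\dim\mathcal R/\theta$, and let $\Phi(f,s)$ be the class of $y_f(a,s)$
in $\mathcal R/\theta$. For each $s_0\in\bR$ there are $f_1,\dots,f_r$ such
that the vectors $\Phi(f_j,s)$ form a basis for all $s$ in a compact interval
$I$ around $s_0$. Given $f$ vanishing near $b$, write
$\Phi(f,s)=\sum_jc_j(s)\Phi(f_j,s)$ with continuous $c_j$, and put
\[
g_s=f-\sum_jc_j(s)f_j,\qquad y_s=y_{g_s}(\cdot,s).
\]
Then $\{y_s,sy_s+g_s\}\in\wt T$ and $M:=\sup_{s\in I}\|y_s\|<\infty$. Therefore
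$\|E(\delta)g_s\|\le M|\delta|$ for every interval $\delta\subset I$ containing
$s$. Divide $I$ into $m$ equal intervals $\delta_i$ and choose
$s_i\in\delta_i$. We get
\[
\Bigl\|E(I)f-\sum_{i,j}c_j(s_i)E(\delta_i)f_j\Bigr\|^2
=\sum_i\|E(\delta_i)g_{s_i}\|^2\le\frac{M^2|I|^2}m.
\]
Hence $E(I)\gH$ lies in the reducing subspace generated by
$E(I)f_1,\dots,E(I)f_r$. By minimality this subspace is $E(I)\wt\gH$. So the
multiplicity is at most $r$ near every point of $\bR$.
\end{proof}

\subsection{The multiplicity formula}
\begin{proof}[Proof of Theorem \ref{th1}]
Apply Proposition \ref{p3.1} to $\Tmi$ and put $N=N^\ac_{\wt A_0}$. Lemma
\ref{l3.2} with $\theta=\{0\}$, applied to $\wt A_0$, gives $N\le n-k$. If
$\wt T$ acts in $\gH$, then $T_\l=\wt T$ and $\ell_{\wt T}=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $V:\gH\to L^2(\Si_\tau)$ be the Fourier transform, let $\L$ be the
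multiplication operator in $L^2(\Si_\tau)$, and let $E$ be the spectral measure
of $\Tt$. It is proved in \cite[Section 6.3]{AMM}, for every $\tau$, that
$P_\gH E(\delta)\up\gH=V^*E_\L(\delta)V$ for bounded intervals
$\delta=[\alpha,\b)$, and that $\L$ is minimal with respect to the closure of
$V\gH$. Consequently $E(\delta)f\mapsto E_\L(\delta)Vf$ extends to a unitary
equivalence between the operator part of $\Tt$ and $\L$.

The symmetric relation $T$ is contained in every $T_\l$, and
$\dim T/\Tmi=\nu_-$. Hence $\ell_{\Tt}\ge\nu_-$, while $\ell_{\Tt}\le n_-$ by
Proposition \ref{p3.1}. It remains to apply Theorem \ref{th1} and to note that
$n-\nu_-=\dim H$.
\end{proof}

\begin{remark}
For $\theta=\{0\}$ the proof of Lemma \ref{l3.2} works on any interval: one
takes compactly supported $f$ and puts $\Phi(f,s)=\int Y^*(t,s)\D f\,dt$. So
Theorem \ref{th1} holds for two singular endpoints too. By the reduction in
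\cite{KR}, it applies to a scalar symmetric differential operator of order $n$
with deficiency indices $(d,d)$. The absolutely continuous spectrum of each of
its self-adjoint extensions has multiplicity at most $n-d$.
\end{remark}

\section{Systems with a prescribed spectrum}
\subsection{The triangular model}
Let $\cL$ be the set of compactly supported functions in $L^2(\bR_+)$, where
$\bR_+=[0,\infty)$. An operator $K$ on $\cL$ is \emph{triangular} if
$(K\f)(t)=\int_t^\infty K(t,s)\f(s)\,ds$ with a locally bounded kernel.

\begin{lemma}\label{l4.1}
Let $\cA$ be a closed relation in $L^2(\bR_+)$ and let $\G:\cA\to\bH$ be a
bounded surjection such that
\begin{equation}\label{4.1}
2\im(u',u)=(iJ\G\wh u,\G\wh u),\qquad \wh u=\{u,u'\}\in\cA.
\end{equation}
Assume that

{\rm(a)} for some triangular $K$ the pairs $\{K\f,\f\}$, $\f\in\cL$, form a
dense subspace of $\cA$;

{\rm(b)} there is no set of positive measure on which all functions from
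$\dom\cA$ vanish.

\noindent Then there is $w\in L^2_{\rm loc}(\bR_+;\bH)$ such that the system on
$\bR_+$ with $B=0$ and $\D=ww^*$ is definite, and $f\mapsto w^*f$ is a unitary
operator from $L^2_\D(\bR_+)$ onto $L^2(\bR_+)$. This operator carries $T_b$ to
$\cA$, the mapping $y(0)$ to $\G$, and $\Tmi$ to $\ker\G$.
\end{lemma}
\begin{proof}
The mapping $\f\mapsto\G\{K\f,\f\}$ is bounded on every $L^2(0,R)$. So it
equals $J\int w\f\,dt$ for some locally square integrable $w$. Polarizing
\eqref{4.1}, we get
\[
(K\f,\psi)-(\f,K\psi)=\iint w(t)^*Jw(s)\f(s)\ov{\psi(t)}\,ds\,dt.
\]
Comparison of the kernels for $s>t$ gives
\[
(K\f)(t)=w(t)^*y(t),\qquad y(t):=J\int_t^\infty w\f\,ds.
\]
By (a) and (b), $w\ne0$ a.e., and hence $f\mapsto w^*f$ is unitary. Since $\G$
is surjective, (a) shows that $w^*h=0$ a.e. only for $h=0$. Thus the system is
definite. Finally, $\cT_c$ consists of the pairs $\{y,f\}$ with
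$\f=w^*f\in\cL$ and $y$ as above. For such a pair $w^*y=K\f$ and
$y(0)=\G\{K\f,\f\}$. It remains to take closures.
\end{proof}

If $2\im(u',u)$ is a nondegenerate Hermitian form of finitely many bounded,
linearly independent functionals on $\cA$, with $\nu_+$ positive and $\nu_-$
negative squares, then a change of basis gives \eqref{4.1}.

\subsection{Attaching a singular operator}
The next lemma is the point at which singular spectrum behaves differently from
absolutely continuous spectrum.

\begin{lemma}\label{l4.2}
Let $D$ be $\bC_+$ or $\bC\setminus\bR$, and let $\g$ be a total meromorphic
function on $D$ with values in a Hilbert space $\gK$. Let $\omega$ be a scalar
meromorphic function on $D$ which is not identically zero in a half-plane
$\bC_\pm\subset D$. Let $S_1$ be a singular self-adjoint operator in $\gK_1$
with a cyclic vector $g\neq0$, and put $X_\b=S_1+\b(\cdot,g)g$. Then for a.e.
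$\b$ in that half-plane the function
$\g(z)\oplus\omega(z)(X_\b-z)^{-1}g$ is total in $\gK\oplus\gK_1$.
\end{lemma}
\begin{proof}
By symmetry we may take the upper half-plane. Put $m(z)=((S_1-z)^{-1}g,g)$.
Then
\[
(X_\b-z)^{-1}g=\frac{(S_1-z)^{-1}g}{1+\b m(z)}.
\]
Since $S_1$ is singular, $(m-i)/(m+i)$ is an inner function in $\bC_+$. Up to a
unimodular constant, $\Theta_\b=(1+\b m)/(1+\ov\b m)$ is its Frostman shift. By
Frostman's theorem \cite[Ch.~II]{Gar}, $\Theta_\b$ is a Blaschke product for
a.e. $\b\in\bC_+$. Let $\mathcal Z$ be the countable set of poles of $\g$ and
zeros of $\omega$ in $\bC_+$. Excluding countably many further $\b$, we may
assume that $1+\b m\ne0$ on $\mathcal Z$.

Let $f_0\oplus f$ be orthogonal to all values of our function, and put
$h(z)=((X_\b-z)^{-1}g,f)$. Off $\mathcal Z$ we have $h=-(\g,f_0)/\omega$, and
at the points of $\mathcal Z$ the function $h$ is holomorphic by the choice of
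$\b$. So $h$ has no poles in $\bC_+$.

Differentiating the squared norms of $e^{itX_\b}f$ and $e^{-itX_{\ov\b}}f$, we
see that their inner products with $g$ belong to $L^2(\bR_+)$ as functions of
$t$. By the Laplace transform,
\[
h\in H^2(\bC_-),\qquad
\Theta_\b(z)h(z)=((X_{\ov\b}-z)^{-1}g,f)\in H^2(\bC_+).
\]
Since $\Theta_\b$ is a Blaschke product and $h$ has no poles, it follows that
$h\in H^2(\bC_+)$. The Cauchy transform of a singular measure has equal
boundary values from both sides a.e., and hence so does $h$. The two Hardy
spaces intersect trivially, so $h=0$. Thus $f=0$ by cyclicity, and then
$f_0=0$.
\end{proof}

\subsection{Equal deficiency indices}
\begin{proposition}\label{p4.3}
Let $\nu_+\le\nu_-\le p\le n-1$. Let $S_0$ be a cyclic self-adjoint operator in
an infinite dimensional space $\gK_0$, and let $\Ss$ be singular with
$\mult\Ss\le p-1$. Then there is a definite system with the given $\nu_\pm$ and
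with $n_\pm=n-1$, and a self-adjoint extension $\wt T$ of $\Tmi$ in $\gH$ which
realizes $S_0\oplus\Ss$ and satisfies $\dim\theta(\wt T)=n-p$.
\end{proposition}
\begin{proof}
\emph{Step 1: a perturbation.} Put $q=p-1$ and $r=n-1-p$, so that
\[
q-r=(p-\nu_-)+(p-\nu_+)\ge0.
\]
Write $\Ss$ as a sum of at most $q$ nonzero cyclic operators. If there are
fewer than $q$, add \emph{auxiliary} summands, each equal to the zero operator
in $\bC$. We obtain an operator
\[
S=S_0\oplus S_1\oplus\dots\oplus S_q\quad\text{in}\quad
\gK=\gK_0\oplus\gK_1\oplus\dots\oplus\gK_q.
\]
Choose cyclic vectors $g_l$ for $S_l$ in the range of $e^{-S_l^2}$. Then the
functions $t\mapsto e^{itS}g_l$ are entire in the graph norm of $S$. Choose
$h_1,\dots,h_r\in\gK_0$ such that $g_0,h_1,\dots,h_r$ are linearly independent,
and put $h_l=g_0$ for $r<l\le q$. For nonreal $\b_l$ define
\[
\xi_l=(u,g_l),\quad 0\le l\le q;\qquad
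\eta_l=(u,h_l)+\b_l\xi_l,\quad 1\le l\le q;
\]
\[
Fu=\sum_{l=1}^q\eta_lg_l,\qquad X=S+F.
\]
For $|\im z|>\|F\|$ we have
\[
\g(z):=(X-z)^{-1}g_0=(S_0-z)^{-1}g_0\oplus\bigoplus_{l=1}^q
\omega_l(z)\bigl(S_l+\b_l(\cdot,g_l)g_l-z\bigr)^{-1}g_l,
\]
where $\omega_l(z)=-((S_0-z)^{-1}g_0,h_l)$. Since $g_0$ is cyclic for $S_0$,
each $\omega_l$ is nontrivial in at least one half-plane. For $l>r$ it is
nontrivial in both. Applying Lemma \ref{l4.2} $q$ times, we choose the $\b_l$
so that $\g$ is total, and so that among the $\b_l$ with $l>r$ exactly
$p-\nu_-$ lie in $\bC_+$ and $p-\nu_+$ lie in $\bC_-$. By analytic continuation
$\g$ is already total on $\{|\im z|>\|F\|\}$.

\emph{Step 2: the span $\mathcal P$ of the vectors $X^jg_0$, $j\ge0$, is a core
for $X$.} The function $u(t)=e^{itX}g_0$ satisfies
\[
u(t)=e^{itS}g_0+i\int_0^te^{i(t-s)S}Fu(s)\,ds.
\]
Applying $F$, we get for $Fu(t)$ a finite dimensional Volterra equation with
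entire kernel and entire free term. So $Fu$ is entire, and hence $u$ is entire
in the graph norm. Its Taylor coefficients lie in $\mathcal P$. Thus the
closure $\mathcal C$ of $\mathcal P$ in the graph norm contains all $u(t)$. By
the Laplace transform it contains $\g(z)$ for $|\im z|>\|F\|$. Fix such a point
$z_0$. The closed subspace $(X-z_0)\mathcal C$ contains $g_0$ and
$g_0+(z-z_0)\g(z)$, so it equals $\gK$. Hence $\mathcal C=\dom X$.

\emph{Step 3: the Green form.} Consider the closed relation
\[
\cA=\{\{u,Xu+\eta_0g_0\}:\ u\in\dom S,\ \eta_0\in\bC\}.
\]
The $2+r+q=n$ bounded functionals
$\eta_0,\xi_0,(u,h_1),\dots,(u,h_r),\xi_1,\dots,\xi_q$ are linearly independent
on $\cA$. With $\eta_0'=\eta_0-\sum_{l>r}\xi_l$ we have
\[
\im(u',u)=\sum_{l=0}^q\im(\eta_l\ov\xi_l)
=\im(\eta_0'\ov\xi_0)+\sum_{l=1}^r\im(\eta_l\ov\xi_l)
+\sum_{l>r}\im\b_l\,|\xi_l|^2.
\]
This form has $1+r+p-\nu_-=\nu_+$ positive and $1+r+p-\nu_+=\nu_-$ negative
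squares. So \eqref{4.1} holds for a suitable $\G$. The kernel of $\G$ is the
restriction of $S$ to the vectors orthogonal to the $n-1$ independent vectors
$g_0,\dots,g_q,h_1,\dots,h_r$. Its deficiency indices are $(n-1,n-1)$.

\emph{Step 4: the system.} Since $\mathcal P$ is dense and $\dim\gK=\infty$,
the vectors $X^jg_0$ are linearly independent. Orthonormalize them to a basis
$e_1,e_2,\dots$ of $\gK$, and define $K$ on $\mathcal P$ by $Kg_0=0$ and
$KX^jg_0=X^{j-1}g_0$. Then $Ke_j$ is a combination of $e_1,\dots,e_{j-1}$, and
by Step 2 the pairs $\{K\f,\f\}$, $\f\in\mathcal P$, are dense in $\cA$.

Identify $e_j$ with the indicator of $[j-1,j)$ and put
$\gM=L^2(\bR_+)\ominus\gK$. Add the summand $\{0\}\times\gM$ to $\cA$, and
extend $\G$ and $K$ by zero. Now $K$ is triangular, and all assumptions of
Lemma \ref{l4.1} hold. We obtain a definite system with $\Tmi\cong\ker\G$.

Let $\wt T$ be the self-adjoint relation which is purely multivalued on $\gM$
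and on the auxiliary summands, and equals $S_l$ on the other $\gK_l$. It
contains $\ker\G$, and its operator part is $S_0\oplus\Ss$. An element of $\cA$
belongs to $\wt T$ if and only if $\xi_l=0$ for the auxiliary $l$ and
$\eta_l=0$ for the other $l\in\{0,\dots,q\}$. These $p$ conditions are
independent, since $\b_l\ne0$. Hence $\dim\theta(\wt T)=n-p$.
\end{proof}

\begin{corollary}\label{c4.4}
Let $S_0$ be a cyclic self-adjoint operator in an infinite dimensional space
and let $d\in\{1,2\}$. Then $S_0$ is realized by a minimal exit space
self-adjoint extension of a basic extension in a definite system on $\bR_+$
with $\nu_\pm=1$ and $n_\pm=d$.
\end{corollary}
\begin{proof}
For $d=1$ take $n=2$ and $p=1$ in Proposition \ref{p4.3}; here $\wt T$ itself
is basic. For $d=2$ take the same system and choose $R\ge1$ so large that it is
definite on $[0,R]$. Replace $\D$ by zero on $(R,\infty)$. The new system has
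$n_\pm=2$, and the conditions $y(0)\in\theta(\wt T)$, $y(R)=0$ define a basic
extension $T$. Extending functions by zero, we have $T\subset\wt T$. The part
of $\wt T$ in the smallest reducing subspace containing $L^2_\D(0,R)$ is a
minimal extension of $T$. It realizes $S_0$, because $L_\D^2(0,R)$ contains the
cyclic vector $e_1$.
\end{proof}

\subsection{Unequal deficiency indices}
Let $D_0$ be the operator $-i\,d/dt$ in $L^2(\bR_+)$ with the condition
$u(0)=0$. Its deficiency indices are $(1,0)$. Its minimal exit space
self-adjoint extension is $-i\,d/dt$ on $\bR$, which has simple Lebesgue
spectrum.

\begin{proposition}\label{p4.5}
Let $\Ss=S_1\oplus\dots\oplus S_q$, $q\ge1$, where the $S_l$ are singular
cyclic self-adjoint operators in spaces $\gK_l\ne\{0\}$. Then there is a
definite system with $B=0$, $(\nu_+,\nu_-)=(1,q)$ and $(n_+,n_-)=(q+1,q)$ which
has a basic extension $T\cong D_0\oplus\Ss$.
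\end{proposition}
\begin{proof}
\emph{Step 1: a cascade.} Choose cyclic vectors $g_l\in\dom S_l$. For
$u_0\in W^{1,2}(\bR_+)$ and $u_l\in\dom S_l$ put $\xi_0=u_0(0)$,
$\xi_l=(u_l,g_l)$ and
\[
\eta_1=\xi_0,\qquad
\eta_l=\phi_l(\xi_0,\dots,\xi_{l-1})+\b_l\xi_l,\quad 2\le l\le q.
\]
The linear forms $\phi_l$ and the numbers $\b_l\in\bC_+$ will be chosen below.
Define closed operators
\[
\cA_l(u_0,\dots,u_l)=\Bigl(-i\frac{du_0}{dt},\ S_1u_1+\eta_1g_1,\ \dots,\
S_lu_l+\eta_lg_l\Bigr).
\]
Then
\[
2\im(\cA_lu,u)=Q_l(\xi):=|\xi_0|^2+2\sum_{j=1}^l\im(\eta_j\ov\xi_j).
\]
Let $\g_l(z)$ be the solution of $\cA_l\g=z\g$ with first component $e^{izt}$;
it is meromorphic in $\bC_+$. We arrange by induction that $\g_l$ is total and
that $Q_l$ has one positive and $l$ negative squares.

For $l=1$ the claim about $Q_1$ is clear, and
$\g_1(z)=e^{izt}\oplus(-(S_1-z)^{-1}g_1)$. If $f_0\oplus f_1$ is orthogonal to
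all $\g_1(z)$, then $((S_1-z)^{-1}g_1,f_1)\in H^2(\bC_+)$. This function is the
Cauchy transform of a singular measure. By the F. and M. Riesz theorem the
measure is zero, so $f_1=0$ and $f_0=0$.

For $l\ge2$ choose $\phi_l$ such that $Q_{l-1}$ is negative definite on
$\ker\phi_l$. With $c=2\im\b_l$ we have
\[
Q_l=Q_{l-1}-c^{-1}|\phi_l|^2+c\,|\xi_l-ic^{-1}\phi_l|^2.
\]
For small $c>0$ the first two terms form a negative definite form, so $Q_l$ has
the required signature. On $\g_{l-1}(z)$ the form $Q_{l-1}$ takes the positive
value $2\im z\,\|\g_{l-1}(z)\|^2$. Hence the value $\omega(z)$ of $\phi_l$ on
$\g_{l-1}(z)$ is nonzero. Since
\[
\g_l(z)=\g_{l-1}(z)\oplus
\bigl(-\omega(z)(S_l+\b_l(\cdot,g_l)g_l-z)^{-1}g_l\bigr),
\]
Lemma \ref{l4.2} provides $\b_l$ with small imaginary part for which $\g_l$ is
total.

\emph{Step 2: a core.} Write $\cA=\cA_q$ in the form
\[
\cA(u_0,u)=(-i\,du_0/dt,\ Xu+u_0(0)g),
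\]
where $X-\Ss$ has finite rank and $g\in\dom X$. For $\f\in\cL$ put
\[
v(t)=-ie^{-itX}g,\qquad \Psi\f=\Bigl(\f,\int_0^\infty\f v\,dt\Bigr),\qquad
(K_0\f)(t)=-i\int_t^\infty\f\,ds.
\]
Integration by parts gives $\cA\Psi K_0\f=\Psi\f$. For large $\im z$ the vector
$\g_q(z)$ is the limit of $\Psi(e^{izt}\chi_{[0,R]})$ as $R\to\infty$, so
$\Psi\cL$ is dense. For large $-\im z$ the operator $\cA-z$ has a bounded
inverse: one solves first for $u_0$ and then for $u$. It maps $\Psi K_0\cL$
onto $\Psi(I-zK_0)\cL=\Psi\cL$. Hence $\Psi K_0\cL$ is a core for $\cA$.

\emph{Step 3: the system.} We factor $\Psi^*\Psi$ in the standard way
(cf. \cite{GK}). Put
\[
G(t)=I+\int_0^t(\cdot,v(s))v(s)\,ds,\qquad x(t)=\int_t^\infty\f v\,ds,
\]
\[
(L\f)(t)=\f(t)+(G(t)^{-1}x(t),v(t)).
\]
Then $\frac d{dt}(G^{-1}x,x)=|\f|^2-|L\f|^2$, whence $\|L\f\|=\|\Psi\f\|$. The
operator $L-I$ is triangular, so $L$ is a bijection of $\cL$ and
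$K=LK_0L^{-1}$ is triangular. The mapping $\Psi\f\mapsto L\f$ extends to a
unitary operator onto $L^2(\bR_+)$. After this identification Lemma \ref{l4.1}
applies to the densely defined operator $\cA$, with $\G$ equal to
$(\xi_0,\dots,\xi_q)$ in a suitable basis.

We obtain a definite system with $(\nu_+,\nu_-)=(1,q)$. Its minimal operator is
the sum of $D_0$ and the restriction of $\Ss$ to the vectors orthogonal to
$g_1,\dots,g_q$. So $(n_+,n_-)=(q+1,q)$.

Put $T=D_0\oplus\Ss$; then $\dim T/\Tmi=q$. The intersection $T\cap\cA$ is
given by $\xi_0=\eta_2=\dots=\eta_q=0$, which leaves only $\xi_1$ free. Thus
$\dim\theta(T)=1$. Finally, let $\{y,f\}\in T$ and $y(0)=0$. Then $[y,y]_b=0$
by \eqref{2.1}. Since $n_-=\nu_-$, the form $-i[\cdot,\cdot]_b$ is positive
definite on $\Tma/T_b$, and so $\{y,f\}\in\Tmi$. Hence $T$ is basic.
\end{proof}

\section{Realization of self-adjoint operators}
\subsection{The general case}
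Under direct sums of systems the numbers $\nu_\pm$, $n_\pm$ and $\dim\theta$
add, and a direct sum of minimal extensions is minimal. By Lemma \ref{l2.3}, in
order to realize $S$ by some $\Tt$ it suffices to realize it by a minimal
extension of a basic extension.

\begin{proof}[Proof of Theorem \ref{th3}]
Necessity in (1) and (2) is contained in Theorem \ref{th2}. In (3) it follows
from Theorem \ref{th1}, Lemma \ref{l2.3}(2), and Lemma \ref{l3.2} with
$\theta=\theta(\wt T)$.

We prove sufficiency. Put $\kappa=n-d$, so that $1\le\kappa\le\nu_+$. Let
$p=\nu_-$ in case (2) and $p=d$ in case (3). By Lemma \ref{l2.1},
\[
S\cong S_1\oplus\dots\oplus S_\kappa\oplus\Ss,\qquad \mult\Ss\le p-\kappa.
\]
Realize $S_1\oplus\Ss$ by Proposition \ref{p4.3}, with $\nu_\pm-\kappa+1$ and
$p-\kappa+1$ in place of $\nu_\pm$ and $p$. This is allowed because
$\nu_-\le p\le d$. Realize each of $S_2,\dots,S_\kappa$ by the same proposition
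with $n=2$ and $p=1$. The direct sum has the given $\nu_\pm$, and its
deficiency indices are $(n-2\kappa+1)+(\kappa-1)=d$. The resulting extension
$\wt T$ acts in $\gH$ and realizes $S$, and
\[
\dim\theta(\wt T)=(n-p-\kappa+1)+(\kappa-1)=n-p.
\]
This proves (3). In case (2) we have $\dim\theta(\wt T)=\nu_+$, and Lemma
\ref{l2.3} shows that $\wt T=\Tt$ with a self-adjoint $\tau$.

In case (1) put $\wh\nu=\nu_--\nu_+$. By Lemma \ref{l2.1},
$S\cong S_1\oplus\dots\oplus S_{\nu_+}\oplus\Ss$ with $\mult\Ss\le\wh\nu$.
Realize $S_1\oplus\Ss$ by Proposition \ref{p4.3} with $1$, $1+\wh\nu$,
$1+\wh\nu$ in place of $\nu_+$, $\nu_-$, $p$. By Lemma \ref{l2.3}(2) this
extension contains a basic one. Realize the other $S_j$ by Corollary
\ref{c4.4}, using indices $(1,1)$ for $\kappa-1$ of them and $(2,2)$ for the
remaining $\nu_+-\kappa$. The direct sum has the given $\nu_\pm$, and its
deficiency indices are $\wh\nu+\kappa+2(\nu_+-\kappa)=d$.
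\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Necessity is contained in Theorem \ref{th2}. For sufficiency put
$\delta=n_+-n_-$, $\kappa=n-n_+$ and $j=n_--\nu_-$, so that
$\delta+\kappa+j=\nu_+$. The absolutely continuous part of $S$ is a sum of
cyclic (possibly trivial) operators $A_1,\dots,A_{\nu_+}$, of which the first
$\delta$ are unitarily equivalent to $-i\,d/dt$ on $\bR$. By Lemma \ref{l2.1},
the singular part of $S$ is a sum of cyclic operators $S_1,\dots,S_{\nu_-}$
acting in infinite dimensional spaces.

Realize $A_1\oplus S_1\oplus\bigoplus_{l>\nu_+}S_l$ by Proposition \ref{p4.5}
with $q=1+\nu_--\nu_+$. For $2\le l\le\delta$ realize $A_l\oplus S_l$ by the
same proposition with $q=1$. For $\delta<l\le\nu_+$ the operator
$A_l\oplus S_l$ is cyclic. Realize it by Corollary \ref{c4.4}, using indices
$(1,1)$ for $\kappa$ values of $l$ and $(2,2)$ for the other $j$ values. The
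direct sum has the given $\nu_\pm$. Its deficiency indices are
$\nu_-+j+\delta=n_+$ and $\nu_-+j=n_-$.
\end{proof}

\subsection{Examples}
The system in the last subsection of \cite{AMM} has $n=3$ and $d=2$. Its
spectral function, of size two, is computed there:
\[
\Si'(s)=\frac1\pi\begin{pmatrix}1&2^{-1/2}e^{isC}\\
2^{-1/2}e^{-isC}&1/2\end{pmatrix},\qquad C>0.
\]
This matrix has rank one. By Theorem \ref{th2}, the density is degenerate a.e.
for every definite non-Hamiltonian system with $n_-\le n_+$ and for every
boundary parameter.

The systems in Proposition \ref{p4.3} have a large multivalued part. The second
example shows that singular continuous spectrum of multiplicity $\dim H_0$ also
occurs, with $n-d=1$, when $T$ is a densely defined operator. Let $\nu\ge2$ and
let $\mu$ be the Cantor measure. Take the system of Proposition \ref{p4.5} for
$\nu-1$ copies of $\L_\mu$. Take also the system of that proposition for $q=1$
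and $S_1=-\L_\mu$, and replace $J$ by $-J$ in it. This multiplies all its
relations by $-1$ and interchanges its deficiency indices. The direct sum of
the two systems is definite, with
\[
\dim H=2,\qquad \dim H_0=\nu,\qquad n=\nu+2,\qquad n_+=n_-=\nu+1.
\]
It has the densely defined basic extension
\[
T\cong D_0\oplus(-D_0)\oplus
\underbrace{\L_\mu\oplus\dots\oplus\L_\mu}_{\nu}.
\]
Every self-adjoint extension of $D_0\oplus(-D_0)$ is unitarily equivalent to
$-i\,d/dt$ on $\bR$. Hence, for every self-adjoint $\tau$, the relation $\Tt$
is an operator and the Fourier transform of \cite{AMM} is unitary. The
absolutely continuous part of $\Si_\tau$ has rank one a.e., while its singular
continuous part has the full rank $\nu$.

\end{document}
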